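\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pO}{\partial\Omega}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ls}{\lesssim}
\newcommand{\nr}[1]{\langle #1\rangle}

\begin{document}

\title{Homogenization and Singular Perturbations in Lipschitz Domains:\\ Uniform Boundary Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for periodic elliptic systems with higher-order singular perturbations. In Lipschitz domains we prove nontangential maximal function estimates for the $L^p$ Dirichlet problem and the $L^2$ regularity problem. The constants depend neither on the period nor on the strength of the perturbations. In dimensions two and three this gives a uniform Agmon--Miranda maximum principle. For elasticity with a fourth-order perturbation the estimates hold at all scales, and in $C^{1,\alpha}$ domains the gradient is uniformly bounded up to the boundary. For symmetric systems of any mixed order with measurable coefficients, the maximal function estimates hold down to the scale of the period.
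\end{abstract}

\section{Introduction}

The purpose of this paper is to establish boundary estimates, uniform in both parameters, for the operator
\begin{equation}\label{L}
\mathcal L_\va=\kappa^2\Delta^2-\operatorname{div}(A(x/\va)\na),\qquad 0<\va,\kappa<1 .
\end{equation}
Throughout, $\Omega\subset\R^d$ $(d\ge2)$ is a bounded Lipschitz domain with connected boundary. The tensor $A=(a_{ij}^{\alpha\beta})$ is real and 1-periodic, and
\begin{equation}\label{A}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\qquad
\nu_1|\xi|^2\le A\xi\cdot\xi\le\nu_2|\xi|^2,\qquad
|A(x)-A(y)|\le M|x-y|^\mu
\end{equation}
for symmetric matrices $\xi$, where $\nu_1>0$ and $0<\mu<1$.

The fourth-order term is a strain-gradient regularization used in the modelling of shear bands. The qualitative theory of \eqref{L} is due to Bensoussan, Lions and Papanicolaou \cite{BLP} and to Francfort and M\"uller \cite{FM}. Niu and Shen \cite{NS} obtained convergence rates and an \emph{interior} Lipschitz estimate that is uniform in $\va$ and $\kappa$.

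At the boundary the perturbation is singular in a stronger sense, because the limit problem loses a boundary condition. At distance $t$ from $\pO$ the solution is governed by $\Delta^2$ if $t\ll\kappa$, by $-\operatorname{div}(A(x/\va)\na)$ if $\kappa\ll t\ll\va$, and by a homogenized operator if $t\gg\kappa+\va$. Each of these operators has a theory in Lipschitz domains. See Dahlberg, Kenig and Verchota \cite{DKV1,DKV2} for $\Delta^2$ and the Lam\'e system, and Kenig and Shen \cite{KS} for periodic second-order systems. We know of no such theory for \eqref{L} that is uniform in $\kappa$, even when $A$ is constant.

Our first result concerns the $L^p$ Dirichlet problem. Let $N(\cdot)$ be the nontangential maximal function and $\|\cdot\|_p$ the norm of $L^p(\pO)$. The range of exponents is
\begin{equation}\label{range}
2\le p\le\infty\quad\text{if } d=2,3,\qquad\qquad 2\le p<p_0\quad\text{if } d\ge4,
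\end{equation}
where $p_0>\frac{2(d-1)}{d-3}$ depends only on $\Omega$ and on the constants in the hypotheses on the coefficients.

\begin{theorem}\label{T1}
Let $A$ be 1-periodic and satisfy \eqref{A}. Let $G\in C^2(\R^d;\R^d)$, and suppose that $\mathcal L_\va(u_\va)=0$ in $\Omega$ and $u_\va-G\in H^2_0(\Omega;\R^d)$. Then, for $p$ in a range of the form \eqref{range},
\begin{equation}\label{D}
\|N(u_\va)\|_p+\kappa\|N(\na u_\va)\|_p\le C\big\{\|G\|_p+\kappa\|\na G\|_p\big\},
\end{equation}
where $C$ depends only on $d$, $\nu_1$, $\nu_2$, $(M,\mu)$, $p$ and $\Omega$.
\end{theorem}

For $d=2,3$ the case $p=\infty$ is a uniform Agmon--Miranda maximum principle in an arbitrary Lipschitz domain with connected boundary:
$$
\sup_\Omega\big(|u_\va|+\kappa|\na u_\va|\big)\le C\sup_{\pO}\big(|G|+\kappa|\na G|\big).
$$
The second result treats the regularity problem. It contains the Rellich estimate for $\mathcal L_\va$.

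\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1},
\begin{equation}\label{Rg}
\|N(\na u_\va)\|_2+\kappa\|N(\na^2u_\va)\|_2\le C\big\{\|G\|_2+\|\na G\|_2+\kappa\|\na_{\tan}\na G\|_2\big\},
\end{equation}
where $C$ depends only on $d$, $\nu_1$, $\nu_2$, $(M,\mu)$ and $\Omega$.
\end{theorem}

The third result carries the Lipschitz estimate of \cite{NS} up to the boundary. For $\kappa=0$ it is the theorem of Avellaneda and Lin \cite{AL}.

\begin{theorem}\label{T3}
Let $A$ and $G$ be as in Theorem \ref{T1}, and let $\Omega$ be $C^{1,\alpha}$, $0<\alpha<1$. Suppose that $\mathcal L_\va(u_\va)=F\in L^q(\Omega;\R^d)$ with $d<q<\infty$, and that $u_\va-G\in H^2_0(\Omega;\R^d)$. Then
\begin{equation}\label{Lip}
\|\na u_\va\|_{L^\infty(\Omega)}\le C\big\{\|G\|_{C^{1,\alpha}(\overline\Omega)}+\kappa\|\na^2G\|_{L^\infty(\Omega)}+\|F\|_{L^q(\Omega)}\big\},
\end{equation}
where $C$ depends only on $d$, $\nu_1$, $\nu_2$, $(M,\mu)$, $\alpha$, $q$ and $\Omega$.
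\end{theorem}

These theorems come from a result for systems of any mixed order, with any number of small parameters. Fix lengths and weights
$$
1=\ell_0\ge\ell_1\ge\dots\ge\ell_{m-1}>\ell_m=0,\qquad \kappa_j=\ell_0\ell_1\cdots\ell_{j-1}.
$$
For $\R^n$-valued functions, $0<\va\le1$ and $s\in\{0,1\}$, let
\begin{equation}\label{form}
\fa(u,\phi)=\sum_{j=1}^m\kappa_j^2\int A_j(x/\va)\na^ju\cdot\na^j\phi\,dx,\qquad
e_s(u)=\Big(\sum_{j=1}^m\kappa_j^2|\na^{j-s}u|^2\Big)^{1/2}.
\end{equation}
We assume that each $A_j$ is real, symmetric, measurable and 1-periodic, and that for some $\nu>0$,
\begin{equation}\label{coer}
|A_j|\le\nu^{-1},\qquad \fa(\phi,\phi)\ge\nu\int e_0(\phi)^2\quad\text{for }\phi\in C_0^\infty(\R^d;\R^n)\text{ with }\operatorname{diam}\operatorname{supp}\phi\le2 .
\end{equation}
Only the whole form has to be coercive. This class contains the following examples.
\begin{itemize}
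\item The operator \eqref{L}. Take $m=2$, $\ell_1=\kappa$, $A_2=\mathrm{Id}$, and use Korn's inequality. When $\kappa/\va$ is large, it is enough that $A$ be bounded and symmetric with an elliptic mean value. Thus some phases may have lost ellipticity.
\item Periodic systems of pure order $2m$. Take $\ell_j=1$ and $A_j=0$ for $j<m$.
\item Sums of coercive symmetric periodic operators of orders $2,4,\dots,2m$ with arbitrary weights $k_j^2$, where $k_j\ge 0$, $k_m>0$ and $\max k_j=1$. Take for $(\kappa_j)$ the least nonincreasing log-concave majorant of $(k_j)$, and use interpolation and Poincar\'e's inequality.
\end{itemize}
For $x\in\pO$ define
$$
M_tF(x)=\Big(\frac1{|B(x,t)|}\int_{B(x,t)\cap\Omega}|F|^2\Big)^{1/2},\qquad
\cC_\tau F=\sup_{t>\tau}M_tF,\qquad
S_\tau F(x)=\sup_{\overline\Omega\cap B(x,10^4\tau)}|F| .
$$

\begin{theorem}\label{T4}
Let $\operatorname{diam}\Omega\le1$, $0<\tau\le1$, and let $\fa$ be as above. Assume one of the following:
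\begin{itemize}
\item[\rm(a)] $\tau\ge\va$;
\item[\rm(b)] $A_2,\dots,A_m$ are constant, and either $\ell_1\ge\va$, or $A_1\ge\nu\,\mathrm{Id}$ and $[A_1]_{C^\mu}\le M$.
\end{itemize}
Let $G\in C^m(\R^d;\R^n)$, $u-G\in H_0^m(\Omega;\R^n)$, and $\fa(u,\phi)=0$ for all $\phi\in H^m_0(\Omega;\R^n)$. Then
\begin{equation}\label{main}
\|\cC_\tau e_s(u)\|_p\le C\,\big\|S_\tau\big(|G|+e_s(G)+\tau^se_0(G)\big)\big\|_p
\end{equation}
for $s=0$ and $p=2$, and for $s=1$ and $p$ in a range of the form \eqref{range}. The constant $C$ depends only on $d$, $m$, $n$, $\nu$, $p$, $\Omega$, and on $(M,\mu)$ where these are assumed. It is independent of $\va$, $\tau$ and $\ell_1,\dots,\ell_{m-1}$.
\end{theorem}

In case (b) one may let $\tau\to0$. The range \eqref{range} is the one found by Shen \cite{S06} for homogeneous systems with constant coefficients when $d\ge4$. The exponent $\frac{2(d-1)}{d-3}$ in Theorem \ref{T4} cannot be raised if $4\le d\le2m+1$, by the examples of Pipher and Verchota for $\Delta^m$ (see \cite{PV2,S06}). We do not treat $p<2$ or Neumann conditions. We also do not treat variable higher-order coefficients below the scale $\va$.

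Large-scale nontangential estimates, as in case (a), were introduced by Shen and Zhuge \cite{SZ} for scalar second-order equations. Their proof uses harmonic measure. Large-scale Rellich estimates for second-order systems are in \cite{KS,S17}, and boundary estimates for periodic systems of pure order $2m$ in smooth domains are in \cite{NX}.

For \eqref{form} there is no maximum principle and no homogeneous fundamental solution. Also, in a Lipschitz domain there is in general no improvement of flatness at a boundary point. We therefore work with interior approximation only. The lengths $\va,\ell_1,\dots,\ell_{m-1}$ cut the distances to $\pO$ into finitely many regimes. On each Whitney ball we replace a solution by a solution of the homogeneous operator that governs its regime, and then glue the pieces together. The error made at distance $t$ is weighted by a function $\eta(t)$ whose sum over dyadic $t$ is bounded independently of all parameters. A discrete Gronwall inequality then gives the Rellich estimate, and duality gives its counterpart for the Dirichlet problem. The same construction, run in the opposite direction, produces a boundary layer expansion for rough data.

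The use of algebraic approximation errors that are summable over scales goes back to Armstrong and Smart \cite{AS}. Composite boundary layer expansions in smooth domains go back to Vishik and Lyusternik \cite{VL}. The passage to $p>2$ follows ideas of Dahlberg and Kenig \cite{DK} and Shen \cite{S06,S07}.

Section \ref{s2} contains Caccioppoli's inequality, the gluing lemma and the known results that we use. Interior approximation is proved in Section \ref{s3}. Sections \ref{s4} and \ref{s5} give the $L^2$ and $L^p$ estimates for functions with zero boundary data. Section \ref{s6} constructs the boundary layers and proves Theorem \ref{T4}. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{s7}.

We write $X\ls Y$ if $X\le CY$ with $C$ as in Theorem \ref{T4}. The letter $K$ denotes a large power of $2$ with the same dependence, which may change from line to line. We put $\delta(y)=\operatorname{dist}(y,\pO)$, $\Omega_t=\{y\in\Omega:\delta(y)<t\}$ and $\Delta(x,t)=B(x,t)\cap\pO$. By dilation we always assume $\operatorname{diam}\Omega\le1$.

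\section{Preliminaries}\label{s2}

\subsection{Caccioppoli's inequality}

Let $\omega(r)=\max_j\kappa_jr^{-j}$. Then $r\omega(r)$ is nonincreasing and $\omega(r)\le2^m\omega(2r)$. For a ball $D$ of radius $r$ set
\begin{gather*}
|F|_D=\Big(\frac1{|D|}\int_{D\cap\Omega}|F|^2\Big)^{1/2},\qquad
\nr u_D=|e_0(u)|_D+\omega(r)|u|_D,\\
\rho_D(u)=|D|^{-1/2}\sup\big\{\fa(u,\phi):\ \phi\in C_0^\infty(D\cap\Omega),\ \|e_0(\phi)\|_{L^2}\le1\big\}.
\end{gather*}
Thus $u$ is a solution in $D\cap\Omega$ exactly when the residual $\rho_D(u)$ vanishes.

We say that $u\in H^m(D\cap\Omega)$ has \emph{zero data} in $D$ if $\zeta u\in H_0^m(\Omega)$ for all $\zeta\in C_0^\infty(D)$. This is no restriction if $D\subset\Omega$. Such a function is extended by zero to $D$, and interpolation on $D$ gives
\begin{equation}\label{mult}
|e_s(u)|_D\ls r^s\nr u_D,\qquad \nr{\zeta u}_D\ls\Lambda\nr u_D\quad\text{if }|\na^i\zeta|\le\Lambda r^{-i}\text{ on $D$ for }0\le i\le m.
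\end{equation}
If $D$ is also centered on $\pO$, then $u$ vanishes on a fixed fraction of $D$. Hence
\begin{equation}\label{poin}
|\na^iu|_D\ls r|\na^{i+1}u|_D\quad(i<m),\qquad r\omega(r)|u|_D\ls|e_1(u)|_D\ls r|e_0(u)|_D .
\end{equation}

\begin{lemma}\label{cacc}
If $u$ has zero data in $2D$, then $\nr u_D\ls\omega(r)|u|_{2D}+\rho_{2D}(u)$.
\end{lemma}

\begin{proof}
Let $D_1\subset D_2$ be concentric balls between $D$ and $2D$ whose radii differ by $h$. Let $\zeta\in C_0^\infty(D_2)$ be a standard cut-off equal to $1$ on $D_1$. With norms in $L^2(D_2)$, the difference $\fa(\zeta u,\zeta u)-\fa(u,\zeta^2u)$ is bounded by a sum of terms
$$
C\kappa_j^2h^{i+k-2j}\|\na^iu\|\,\|\na^ku\|,\qquad i<j,\ k\le j .
$$
For $i<j$ and any $\theta>0$ we have $h^{i-j}\|\na^iu\|\le\theta\|\na^ju\|+C_\theta h^{-j}\|u\|$. Also,
$$
|\fa(u,\zeta^2u)|\ls|D|^{1/2}\rho_{2D}(u)\big(\|e_0(u)\|+\omega(h)\|u\|\big).
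$$
It follows from \eqref{coer} that
$$
\int_{D_1}e_0(u)^2\le\frac12\int_{D_2}e_0(u)^2+C\Big(\frac rh\Big)^{2m}\omega(r)^2\int_{2D}|u|^2+C|D|\rho_{2D}(u)^2 .
$$
The usual iteration over the radii removes the first term on the right.
\end{proof}

\subsection{Whitney balls and gluing}

Fix $0<\tau\le1$. By Vitali's lemma there is a finite family $\cW$ of balls $B=B(y_B,r_B)$, with
$$
y_B\in\overline\Omega,\qquad r_B=(\delta(y_B)+\tau)/1000,
$$
such that the balls $\frac12B$ cover $\overline\Omega$ and the balls $20B$ have bounded overlap. Choose $\theta_B\in C_0^\infty(B)$ with $\sum\theta_B=1$ on $\overline\Omega$ and $|\na^i\theta_B|\ls r_B^{-i}$.

Let $\DD=\{2^k\tau:k\ge0\}$. All sums over scales are taken over $\DD$. We divide $\cW$ into layers:
$$
\cW_\tau=\{B:r_B\le\tau\},\qquad \cW_t=\{B:t/2<r_B\le t\}\quad(t\in\DD,\ t>\tau).
$$
Two balls are \emph{neighbors} if $10B\cap10B'\ne\emptyset$. Their radii then have ratio at most $1.03$. If $B$ or one of its neighbors is not in $\cW_\tau$, then $10B\subset\Omega$. If $B$ meets $B(x,t)$ with $x\in\pO$ and $t\ge\tau$, then $r_B\le t/400$. The sets $\Delta_B=2000B\cap\pO$ have measure comparable to $r_B^{d-1}$, and they have bounded overlap within each layer.

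A family $f=(f_B)_{B\in\cW}$ of nonnegative numbers is identified with the function $\sum f_B1_B$ on $\Omega$. We write $\mathbf r$ for the family $(r_B)$. Products of families are taken termwise, and $f^*_B$ is the largest value of $f$ on the neighbors of $B$. Set
$$
[f]_{t,p}=\Big(t^{d-1}\sum_{B\in\cW_t}f_B^p\Big)^{1/p},\qquad [f]_t=[f]_{t,2},\qquad \cN f=\max_Bf_B1_{\Delta_B},
$$
with the usual change for $p=\infty$. Note that $t^{1/2}[f]_t$ is comparable to $\|f1_{\cW_t}\|_{L^2(\Omega)}$. We will use without comment that $M_tf^*\ls M_{2t}f$ for $t\ge\tau$, and that $[f^*]_{t,p}$ is controlled by the norms of $f$ on three consecutive layers.

By Fubini's theorem,
\begin{equation}\label{fub}
\|M_tF\|_2\ls t^{-1/2}\|F\|_{L^2(\Omega_t)},\qquad\text{and}\qquad t^{-1/2}\|F\|_{L^2(\Omega_t)}\ls\|M_{2t}F\|_2\ \text{ if }t\ls1 .
\end{equation}
Summing the first inequality over dyadic scales gives
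\begin{equation}\label{fub2}
\|\cC_tF\|_2\ls t^{-1/2}\|F\|_{L^2(\Omega)} .
\end{equation}

\begin{lemma}\label{max}
For $2\le p\le\infty$ we have $\|\cC_\tau f\|_p\ls\|\cN f\|_p\ls\sum_t[f]_{t,p}$. For functions on $\Omega$ we have $\|\cC_0F\|_2\ls\|N(F)\|_2$.
\end{lemma}

\begin{proof}
Fix $\frac{2(d-1)}d<q<2$. Since the $\ell^2$ norm is at most the $\ell^q$ norm,
$$
M_r(f1_{\cW_t})(x)\ls\Big(\frac tr\Big)^{\frac d2-\frac{d-1}q}\Big(r^{1-d}\int_{\Delta(x,Kr)}(\cN f)^q\Big)^{1/q}
$$
for $t\le r$, and the other layers do not meet $B(x,r)$. We sum in $t$ and apply the Hardy--Littlewood maximal theorem. The second inequality follows from $\|\cN(f1_{\cW_t})\|_p\ls[f]_{t,p}$. The last assertion is proved like the first, using an untruncated Whitney cover.
\end{proof}

For $w\in H_0^m(\Omega)$ let $\nr w=(\nr w_B)$ and $\rho(w)=(\rho_B(w))$. We apply Hardy's inequality $\|\delta^{-j}\phi\|_{L^2}\ls\|\na^j\phi\|_{L^2}$ to $w$ times a cut-off, and use \eqref{mult} and \eqref{poin}. For $t\ge\tau$ this gives
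\begin{equation}\label{hardy}
M_t\nr w\ls M_{4t}e_0(w),\qquad M_te_s(w)\ls M_{2t}(\mathbf r^s\nr w).
\end{equation}
By \eqref{mult},
\begin{equation}\label{pair}
|\fa(w,\theta_B\phi)|\ls|B|\,\rho_B(w)\nr\phi_B\qquad\text{for }\phi\in H^m_0(\Omega).
\end{equation}
Summing over $B$ and using \eqref{hardy} for $\phi$, we obtain, for $x\in\pO$ and $t\ge\tau$,
\begin{equation}\label{res}
\|e_0(w)\|_{L^2}\ls\|\rho(w)\|_{L^2},\qquad\rho_{10B}(w)\ls\rho(w)_B^*,\qquad\rho_{B(x,t)}(w)\ls M_{2t}\rho(w)(x).
\end{equation}

For $\cS\subset\cW$ define $w^{\cS}\in H_0^m(\Omega)$ by $\fa(w^{\cS},\phi)=\sum_{B\in\cS}\fa(w,\theta_B\phi)$. The map $\cS\mapsto w^\cS$ is additive and $w^{\cW}=w$. The function $w^\cS$ is a solution away from the balls of $\cS$, and \eqref{pair} gives
\begin{equation}\label{split}
\rho(w^\cS)\ls(\rho(w)1_\cS)^* .
\end{equation}

\begin{lemma}\label{glue}
Let $u_B\in H^m(5B\cap\Omega)$ for $B\in\cW$, and suppose that the $u_B$ with $B\in\cW_\tau$ are restrictions of one function. Put $U=\sum\theta_Bu_B$ and
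$$
\gamma_B=\max_{B'\cap B\ne\emptyset}\big\{\omega(r_B)|u_B-u_{B'}|_{2B'}+\rho_{2B'}(u_B-u_{B'})\big\}.
$$
Then $|e_s(U-u_B)|_B\ls r_B^s\gamma_B$ and $\rho_B(U)\ls\gamma_B+\rho_B(u_B)$.
\end{lemma}

\begin{proof}
On $B\cap\Omega$ we have $U-u_B=\sum\theta_{B'}(u_{B'}-u_B)$. For each nonzero term, $2B'\subset5B\subset\Omega$. Apply Lemma \ref{cacc} and \eqref{mult} on $B'$.
\end{proof}

\subsection{Homogeneous operators}

A \emph{model} of order $j$ is a form $\kappa_j^2\int\widehat A\na^jv\cdot\na^j\phi$, with $\widehat A$ real, symmetric and bounded, of one of the following two kinds.
\begin{itemize}
\item $\widehat A$ is constant and satisfies the Legendre--Hadamard condition.
\item $j=1$ and $\widehat A=A_1(x/\va)$, where $A_1\ge\nu\,\mathrm{Id}$ is periodic and $[A_1]_{C^\mu}\le M$.
\end{itemize}
The bounds and ellipticity constants of our models will be uniform. Everything above applies to a model, with $H^j$ in place of $H^m$, $e_s(v)=\kappa_j|\na^{j-s}v|$ and $\omega(r)=\kappa_jr^{-j}$.

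We quote the following result. For constant coefficients see \cite{DKV1,DKV2,Gao,PV1,V}. For the periodic model see \cite[Theorems 1.1 and 1.2]{KS} and \cite[Chapter 8]{Sbook}.

\begin{theorem}\label{known}
Let $v\in G+H_0^j(\Omega)$ be the solution of a model of order $j$, where $G\in C^j(\overline\Omega)$. Then
$$
\|N(\na^{j-1}v)\|_2\le C\sum_{i<j}\|\na^iG\|_2,\qquad
\|N(\na^jv)\|_2\le C\Big\{\sum_{i<j}\|\na^iG\|_2+\|\na_{\tan}\na^{j-1}G\|_2\Big\}.
$$
The constant is independent of $\va$, and depends on $\Omega$ only through its Lipschitz character and diameter.
\end{theorem}

We need two consequences for $v\in H_0^j(\Omega)$:
\begin{align}
\|\cC_0(\na^jv)\|_2&\ls t^{-1/2}\|\na^jv\|_{L^2(\Omega)}&&\text{if $v$ is a solution in }\Omega_t,\label{B1}\\
\|\cC_t(\na^{j-1}v)\|_2&\ls t^{1/2}\|\na^jv\|_{L^2(\Omega)}&&\text{if $v$ is a solution in }\Omega\setminus\overline{\Omega_t}.\label{B2}
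\end{align}
The first is the standard localization of the regularity estimate (cf.\ \cite{S06,KS}). One applies that estimate in boundary cylinders of size comparable to $t$, averages over the size, and sums over a cover of $\pO$. The radii above $ct$ are covered by \eqref{fub2}.

For the second we may assume that $t$ is small, by \eqref{fub2} and Poincar\'e's inequality. Move $\Omega$ for time $Kt$ along a smooth inward vector field transversal to $\pO$. The resulting domain $\Omega'$ has uniformly bounded Lipschitz character, and $\Omega_{2t}\subset\Omega\setminus\Omega'\subset\Omega_{Ct}$. The trace and Poincar\'e inequalities give
$$
\sum_{i<j}\|\na^iv\|_{L^2(\partial\Omega')}+t^{-1/2}\|\na^{j-1}v\|_{L^2(\Omega\setminus\Omega')}\ls t^{1/2}\|\na^jv\|_{L^2(\Omega)} .
$$
Use Theorem \ref{known} and Lemma \ref{max} in $\Omega'$ for $1_{\Omega'}\na^{j-1}v$, and use \eqref{fub2} for the remaining part. The flow is bi-Lipschitz and moves points by $O(t)$, so \eqref{B2} follows.

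\begin{lemma}\label{model}
Consider a model of order $j$. Let $W\in H_0^j(\Omega)$ and $c=\rho(W)$. Then for $s=0,1$ and $r\in\DD$,
\begin{align}
\|\cC_\tau(\mathbf r^s\nr W)\|_2&\ls\sum_tt^s[c]_t,\label{M1}\\
\omega(r)r^{-1/2}\|W\|_{L^2(\Omega_{2r})}&\ls\sum_t\min(1,t/r)[c]_t .\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Let $v=W^{\cW_t}$. By \eqref{res} and \eqref{split}, $\|e_0(v)\|_{L^2}\ls t^{1/2}[c]_t$. If $t>\tau$, then $v$ is a solution in $\Omega_t$. Hence $\|\cC_\tau e_0(v)\|_2\ls[c]_t$, by \eqref{B1} if $t>\tau$ and by \eqref{fub2} if $t=\tau$. By \eqref{hardy}, $\|\cN\nr v\|_2\ls[c]_t$.

The function $v$ is also a solution where $\delta>2000t$. If $r_B\ge4t$ and $x\in\Delta_B$, then Lemma \ref{cacc} and \eqref{poin} give
$$
r_B\nr v_B\ls r_B\omega(r_B)|v|_{2B}\ls\cC_{2000t}e_1(v)(x).
$$
Using \eqref{B2} we conclude that
$$
\|\cN(\max(1,\mathbf r/t)\nr v)\|_2\ls[c]_t .
$$
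Summation in $t$ and Lemma \ref{max} prove \eqref{M1}. The same bound gives $[\nr v]_{t'}\ls\min(1,t/t')[c]_t$. Since $\omega(r)\le(t'/r)\omega(t')$ for $t'\le r$,
$$
\omega(r)r^{-1/2}\|v\|_{L^2(\Omega_{2r})}\ls\sum_{t'\le r}(t'/r)^{3/2}[\nr v]_{t'}\ls\min(1,t/r)[c]_t .
$$
This proves \eqref{M2}.
\end{proof}

\section{Approximation}\label{s3}

In Sections \ref{s3}--\ref{s6}, $\fa$ and $\tau$ satisfy the hypotheses of Theorem \ref{T4}. Let
$$
\Sigma=\{\tau,\va,\ell_0,\dots,\ell_{m-1}\}\cap[\tau,1].
$$
A \emph{regime} is an interval $I=(r_-,r_+]$ between consecutive points of $\Sigma$. Its \emph{order} is the index $j$ with $\ell_j\le r_-<r_+\le\ell_{j-1}$. For $r\in I$ we have $\omega(r)=\kappa_jr^{-j}$. Put
$$
\lambda=\max(r_-/r,\ r/r_+).
$$
To \emph{rescale at $r$} is to map a ball of radius $r$ onto $B_1=B(0,1)$ and normalize the $j$th weight to $1$. The weights become $k_i=\kappa_ir^{-i}/\omega(r)$, and
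\begin{equation}\label{k}
k_j=1,\qquad k_i\le\lambda\ \ (i\ne j),\qquad k_i\le k_{i+1}\ \ (i<j).
\end{equation}
In rescaled variables we write $\|\psi\|_E=\|e_0(\psi)\|_{L^2(B_{10})}+\|\psi\|_{L^2(B_{10})}$ and $\|\phi\|_*=\|\phi\|_{C^{2m+1}}$.

\begin{lemma}\label{corr}
For each regime $I$ of order $j$ there is a model $\fa_I$ of order $j$ with the following property. Rescale at any $r\in I$. Then for each $\phi\in C_0^\infty(B_{10})$ there is $\phi^\sharp\in H^m$, supported in $\operatorname{supp}\phi$, such that $\|\phi^\sharp\|_E\ls\|\phi\|_*$ and
\begin{equation}\label{corr1}
\|\phi^\sharp-\phi\|_{L^2}\ls\lambda\|\phi\|_*,\qquad
|\fa(\phi^\sharp,\psi)-\fa_I(\phi,\psi)|\ls\lambda\|\phi\|_*\|\psi\|_E\quad\text{for }\psi\in H^m(B_{10}).
\end{equation}
\end{lemma}

\begin{proof}
Let $K_0$ be a large constant, chosen below. If $r_+/r_-\le K_0$, then $\lambda\ge1/K_0$, and we take $\widehat A=\mathrm{Id}$ and $\phi^\sharp=\phi$. Assume from now on that $r_+/r_->K_0$.

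If $r_+\le\va$, we are in case (b). We take $\widehat A=A_j(x/\va)$ and $\phi^\sharp=\phi$. Then \eqref{corr1} follows from \eqref{k}.

The remaining case is $r_-\ge\va$. The rescaled period $h=\va/r$ is then at most $\lambda$. Using averages over a period cell, set
$$
\fa_{\rm per}(\chi,\chi')=\sum_{i\ge j}k_i^2\fint A_i\na^i\chi\cdot\na^i\chi',\qquad Q(\chi)=\sum_{i\ge j}k_i^2\fint|\na^i\chi|^2 .
$$
Fix $\zeta\in C_0^\infty(B_1)$ with $\int\zeta^2=1$. For periodic $\chi$ of mean zero, Poincar\'e's inequality on cells gives
$$
\fa(\zeta\chi,\zeta\chi)=\fa_{\rm per}(\chi,\chi)+O(\lambda Q(\chi)),\qquad\int e_0(\zeta\chi)^2=(1+O(\lambda))Q(\chi).
$$
Take $r=\sqrt{r_-r_+}$, so that $\lambda\le K_0^{-1/2}$. For large $K_0$, \eqref{coer} yields $\fa_{\rm per}(\chi,\chi)\ge\frac\nu2Q(\chi)$. By scaling, this inequality does not depend on the choice of $r$.

Let $P_\alpha$ be the vector monomials of degree $j$, and write $\na^j\phi=\sum_\alpha\phi_\alpha\na^jP_\alpha$. Let $\chi_\alpha$ be the periodic function of mean zero such that $\fa_{\rm per}(P_\alpha+\chi_\alpha,\chi')=0$ for all periodic $\chi'$. Then $Q(\chi_\alpha)\ls1$. Define
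$$
\widehat A\na^jP_\alpha=\fint A_j\na^j(P_\alpha+\chi_\alpha),\qquad\phi^\sharp=\phi+\sum_\alpha\phi_\alpha\chi_\alpha .
$$
The tensor $\widehat A$ is bounded and independent of $r$. It is symmetric, because
$\widehat A\na^jP_\alpha\cdot\na^jP_\beta=\fa_{\rm per}(P_\alpha+\chi_\alpha,P_\beta+\chi_\beta)$.

Normalize $\|\phi\|_*=\|\psi\|_E=1$. For $i\ge j$ and $l<i$, the $L^2$ average of $k_i\na^l\chi_\alpha$ is $O(h)$. With \eqref{k}, this gives the two bounds on $\phi^\sharp$ and
$$
\fa(\phi^\sharp,\psi)=\sum_\alpha\sum_{i\ge j}k_i\int\phi_\alpha\,T_{i\alpha}\cdot\na^i\psi+O(\lambda),\qquad T_{i\alpha}=k_iA_i\na^i(P_\alpha+\chi_\alpha).
$$
Split $T_{i\alpha}$ into its mean and a remainder $\widetilde T_{i\alpha}$. Both have bounded $L^2$ averages. The means with $i=j$ contribute $\fa_I(\phi,\psi)$. The means with $i>j$ contribute $O(k_i)=O(\lambda)$, after all derivatives are moved onto $\phi_\alpha$.

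By the cell problem, $\sum_{i\ge j}k_i\int\widetilde T_{i\alpha}\cdot\na^i(\phi_\alpha\psi)=0$. So the remainders contribute a sum of terms $\int\widetilde T_{i\alpha}\cdot g$, where $g$ is a product $k_i\na^l\phi_\alpha\,\na^{i-l}\psi$ with $l\ge1$. By interpolation $\|\na g\|_{L^2}\ls1$. Poincar\'e's inequality on cells shows that each such term is $O(h)$. This proves \eqref{corr1}.

It remains to prove ellipticity when $\widehat A$ is constant. By \eqref{corr1} and integration by parts,
$$
\fa(\phi^\sharp,\phi^\sharp)=\fa_I(\phi,\phi)+O(\lambda\|\phi\|_*^2),\qquad
\int\na^j\phi\cdot\na^j(\phi^\sharp-\phi)=O(\lambda\|\phi\|_*^2).
$$
Hence \eqref{coer} gives $\fa_I(\phi,\phi)\ge\nu\|\na^j\phi\|_{L^2}^2-C\lambda\|\phi\|_*^2$ for $\phi\in C_0^\infty(B_1)$. Take $\phi=L^{-j}\zeta(x)\cos(L\xi\cdot x)\,b$ with $|\xi|=|b|=1$, and take $r=\sqrt{r_-r_+}$. Choosing first $L$ and then $K_0$ large gives the Legendre--Hadamard condition with constant $\nu/2$.
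\end{proof}

\begin{theorem}\label{app}
There is $\sigma\in(0,1/4]$ such that the following holds. Let $I$ be a regime of order $j$, and let $B\in\cW$ have radius $r\in I$.
\begin{itemize}
\item[\rm(i)] For each $u\in H^m(10B)$ there is a solution $v\in H^j(5B)$ of $\fa_I$ such that
$$
\omega(r)|u-v|_{5B}\ls\lambda^\sigma\nr u_{10B}+\rho_{10B}(u).
$$
\item[\rm(ii)] Let $v\in H^j(10B)$ be a solution of $\fa_I$, let $s\in\{0,1\}$, and put $g=\sum_{i=1}^j\kappa_i|\na^{i-s}v|_{10B}$. Then there is $u\in H^m(5B)$ such that
$$
\omega(r)|u-v|_{5B}+\rho_{5B}(u)\ls\lambda^\sigma r^{-s}g,\qquad|e_s(u)|_B\ls g .
$$
\end{itemize}
\end{theorem}

\begin{proof}
Rescale at $r$. The coefficients of $\fa_I$ are then uniformly $C^\mu$, since they are constant unless $r\le\va$. If no H\"older exponent has been specified, take $\mu=1/2$.

(i) Subtract from $u$ the function in $H_0^m(B_{10})$ that solves the same inhomogeneous equation. Its norm is controlled by $\rho_{10B}(u)$, so we may assume that $u$ is a solution. Let $v\in u+H^j_0(B_5)$ be the solution of $\fa_I$, and put $z=u-v$. Let $\phi$ minimize
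$$
J(\psi)=\tfrac12\fa_I(\psi,\psi)-\int z\cdot\psi\qquad\text{over }H_0^j(B_5).
$$
Then $\|z\|_{L^2}^2=\fa_I(\phi,u)$.

We regularize $\phi$ by a comparison argument in the manner of Savar\'e \cite{Sav}. For $0<h\le1$ and $|y|\le1$, the function $\psi(x)=\phi((1+h)x+hy)$ has compact support in $B_5$. A change of variables gives
$$
\tfrac12\fa_I(\psi-\phi,\psi-\phi)=J(\psi)-J(\phi)\ls h^\mu\|z\|_{L^2}^2 .
$$
Averaging $\psi$ in $y$ against a smooth bump, we obtain $\phi_h\in C_0^\infty(B_5)$ with
$$
\|\phi_h-\phi\|_{H^j}\ls h^{\mu/2}\|z\|_{L^2},\qquad\|\phi_h\|_*\ls h^{-L}\|z\|_{L^2},\qquad L=2m+1+d .
$$
Since $\fa(\phi_h^\sharp,u)=0$, Lemma \ref{corr} gives $\|z\|_{L^2}\ls(h^{\mu/2}+\lambda h^{-L})\|u\|_E$. Choose $h$ so that the two terms in parentheses are equal. Their common value is $\lambda^\sigma$, where $\sigma=\mu/(2L+\mu)$.

(ii) After rescaling, $g$ is comparable to $\sum_{i\le j}k_i\|\na^{i-s}v\|_{L^2(B_{10})}$. Polynomials of degree less than $j$ are solutions of $\fa_I$. By the Caccioppoli and Poincar\'e inequalities, one such polynomial $P$ satisfies $\|v-P\|_{H^j(B_8)}\ls g$. By \eqref{k}, we have $\|e_s(P)\|_{L^2(B_8)}\ls g$, and $k_i\|\na^iP\|_{L^2(B_8)}\ls g$ for $1\le i<j$. Thus, for $\psi\in C_0^\infty(B_5)$,
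$$
|\fa(P,\psi)|\ls g\sum_{i<j}k_i\|\na^i\psi\|_{L^2}\ls\lambda g\|\na^j\psi\|_{L^2}.
$$
Let $\phi$ be $v-P$ times a cut-off that is supported in $B_7$ and equals $1$ on $B_5$. Interior Schauder estimates give $\|\phi\|_{C^{j,\mu}}\ls g$. Let $\phi_h$ be its mollification at the scale $h$ chosen in (i), and put $u=P+\phi_h^\sharp$. Since $\fa_I(\phi,\psi)=0$ for $\psi\in C_0^\infty(B_5)$, Lemma \ref{corr} gives
$$
\|\phi_h^\sharp-\phi\|_{L^2}+\rho_{B_5}(\phi_h^\sharp)\ls\lambda^\sigma g .
$$
This proves the first estimate. Lemma \ref{cacc} now gives $\nr{\phi_h^\sharp}_{B_1}\ls g$, and the second estimate follows from \eqref{mult}.
\end{proof}

The errors of all regimes are recorded by one function,
$$
\eta(t)=\sum_{\ell\in\Sigma}\min(t/\ell,\ \ell/t)^\sigma .
$$
We have $\lambda^\sigma\le\eta(r)$ in Theorem \ref{app}, and $\eta\ge1$ on $\Sigma$. Moreover,
\begin{equation}\label{eta}
\sum_{t\in\DD}\eta(t)\ls1,\qquad\eta(t')\le\max(t/t',t'/t)^\sigma\,\eta(t).
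\end{equation}
We also write $\eta$ for the family $(\eta(r_B))$.

\section{$L^2$ estimates}\label{s4}

The aim of this section is to prove \eqref{M1} for the full form $\fa$.

\begin{theorem}\label{L2}
Let $w\in H_0^m(\Omega)$ and $c=\rho(w)$. Then for $s=0,1$,
\begin{equation}\label{P2}
\|\cC_\tau e_s(w)\|_2\ls\sum_tt^s[c]_t .
\end{equation}
\end{theorem}

A superscript $I$ marks quantities computed with the model $\fa_I$.

\begin{lemma}\label{comp}
Let $w$ and $c$ be as in Theorem \ref{L2}, and put $f=(\eta\nr w+c)^{**}$. For each regime $I$ of order $j$ there is $W\in H_0^j(\Omega)$ such that
\begin{equation}\label{comp1}
\rho^I(W)\ls f,\qquad\text{and}\qquad\nr w_B\ls(\nr W^I)_B^*+f_B\quad\text{if }r_B\in I .
\end{equation}
Moreover, for $t\in I$,
\begin{equation}\label{comp2}
M_te_0(w)\ls\omega(t)M_{2t}W+\eta(t)M_{Kt}e_0(w)+M_{Kt}c\qquad\text{on }\pO .
\end{equation}
\end{lemma}

\begin{proof}
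If $r_B\in I$, let $v_B$ be the approximation of $w$ given by Theorem \ref{app}(i). Otherwise let $v_B=0$. Put $W=\sum\theta_Bv_B$. For $r_-/2\le r_B\le2r_+$ the numbers $\omega^I(r_B)$ and $\omega(r_B)$ are comparable, and
\begin{equation}\label{comp3}
\omega(r_B)|w-v_B|_{5B}\ls(\eta\nr w+c)_B^* .
\end{equation}
Indeed, for $r_B\in I$ this follows from Theorem \ref{app}(i) and \eqref{res}. For the other radii in this range, $\eta(r_B)\gtrsim1$.

All the $v_B$ are solutions of $\fa_I$. Lemma \ref{glue} for $\fa_I$ and \eqref{comp3} therefore give $\rho^I_B(W)\ls f_B$ when $B$ has a neighbor with radius in $I$. On all other balls, $W=0$. By \eqref{comp3} we also have
$$
\omega(r_B)|w-W|_{2B}\ls
\begin{cases}f_B&\text{if }r_B\in I,\\(\nr w+c)_B^{**}&\text{if }r_B\le r_-.\end{cases}
$$
The second part of \eqref{comp1} now follows from Lemma \ref{cacc}.

Let $t\in I$ and $x\in\pO$. A ball that meets $B(x,2t)$ has $r_B\le t$, and so $\omega(t)\le(r_B/t)\omega(r_B)$. By \eqref{eta}, $(r_B/t)\eta(r_B)\le\eta(t)$. If $r_B\le r_-$, then $r_B/t\le\eta(t)$. Together with \eqref{hardy}, these facts give
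$$
\omega(t)M_{2t}(w-W)(x)\ls\eta(t)M_{Kt}e_0(w)(x)+M_{Kt}c(x).
$$
Lemma \ref{cacc} on $B(x,t)$ and \eqref{res} yield \eqref{comp2}.
\end{proof}

\begin{lemma}\label{gron}
Let $(b_t)_{t\in\DD}$ be bounded and nonnegative. If $b_t\ls X+\sum_{r>t}\eta(r)b_r$ for all $t\in\DD$, then $b_t\ls X$.
\end{lemma}

\begin{proof}
Put $T_t=X+\sum_{r>t}\eta(r)b_r$. Then $T_t\le(1+C\eta(2t))T_{2t}$, and $T_t\to X$ as $t\to\infty$. The product of these factors is bounded, by \eqref{eta}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{L2}}]
Write $X_s=\sum_tt^s[c]_t$.

\emph{Step 1: the Rellich estimate.} Let $b_t=\|M_te_0(w)\|_2$. By \eqref{fub} and \eqref{hardy},
\begin{equation}\label{lay}
[\nr w^{**}]_{t'}\ls(r/t')^{1/2}b_{Kr}\qquad\text{for }t'\le r\le1 .
\end{equation}
There are no layers with $t'>1$. Suppose that $t\in\DD$ lies in a regime $I$. By \eqref{fub}, \eqref{M2} and \eqref{comp1},
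$$
\|\omega(t)M_{2t}W\|_2\ls\sum_{t'}\min(1,t'/t)[f]_{t'}
\ls X_0+\sum_{t'>t}\eta(t')b_{Kt'}+b_{Kt}\sum_{t'\le t}\Big(\frac{t'}t\Big)^{1/2}\eta(t').
$$
Here we used \eqref{lay} with $r=\max(t,t')$. Since $\sigma\le1/4$, the last sum is at most $C\eta(t)$. Also, $\|M_{Kt}c\|_2\ls X_0$ by Lemma \ref{max}. So \eqref{comp2} and \eqref{eta} give
$$
b_t\ls X_0+\sum_{r>t}\eta(r)b_r .
$$
This also holds for $t=\tau$, because $b_\tau\ls b_{2\tau}$ and $\eta(2\tau)\gtrsim1$. For $t>1$ it follows from the first inequality in \eqref{res}. By Lemma \ref{gron} and \eqref{lay},
\begin{equation}\label{S0}
\sup_t\,[\nr w]_t\ls X_0 .
\end{equation}

\emph{Step 2: duality.} Fix $t\in\DD$, and let $E$ be the union of the sets $2B\cap\Omega$ with $B\in\cW_t$. Define $z\in H_0^m(\Omega)$ by $\fa(z,\phi)=\int_Ew\cdot\phi$. By Poincar\'e's inequality, $\rho_B(z)\ls\omega(r_B)^{-1}|1_Ew|_B$, and this vanishes outside three consecutive layers. Applying \eqref{S0} to $z$ gives
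$$
\sup_{t'}\,[\nr z]_{t'}\ls\omega(t)^{-1}t^{-1/2}\|w\|_{L^2(E)}.
$$
By the symmetry of $\fa$ and \eqref{pair},
$$
\|w\|_{L^2(E)}^2=\fa(w,z)\ls\sum_{t'}t'[c]_{t'}[\nr z]_{t'}\ls X_1\,\omega(t)^{-1}t^{-1/2}\|w\|_{L^2(E)} .
$$
Lemma \ref{cacc} gives $[\nr w]_t\ls\omega(t)t^{-1/2}\|w\|_{L^2(E)}+[c^*]_t$. Therefore
\begin{equation}\label{S1}
\sup_t\,t[\nr w]_t\ls X_1 .
\end{equation}

\emph{Step 3: the maximal function.} By \eqref{S0}, \eqref{S1} and \eqref{eta}, we have $\sum_tt^s[f]_t\ls X_s$. Lemma \ref{max} gives $\|\cC_\tau(\mathbf r^sf)\|_2\ls X_s$. For each regime, \eqref{M1} and \eqref{comp1} give $\|\cC_\tau(\mathbf r^s\nr W^I)\|_2\ls X_s$.

If $B\in\cW_\tau$, then $\nr w_B\ls f_B$, since $\eta(r_B)\gtrsim1$. Every other radius lies in one of at most $m+1$ regimes, where \eqref{comp1} applies. Hence $\|\cC_\tau(\mathbf r^s\nr w)\|_2\ls X_s$, and \eqref{hardy} completes the proof.
\end{proof}

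\section{$L^p$ estimates}\label{s5}

The next two lemmas use only Section \ref{s2} and \eqref{P2}. By \eqref{M1} and \eqref{hardy}, they hold for the models too, for every $\tau\in(0,1]$. Let $r_0>0$ be small, depending on $\Omega$.

\begin{lemma}\label{rh}
Let $x_0\in\pO$ and $\tau\le r\le r_0$. Let $z$ be a solution with zero data in $B(x_0,100r)$, and put $H=M_{100r}e_1(z)(x_0)$. If $d\le3$, there is $\gamma'>0$ such that
\begin{equation}\label{rh1}
M_te_1(z)(x)\ls(t/r)^{\gamma'}H\qquad\text{for }x\in\Delta(x_0,r),\ \tau\le t\le r .
\end{equation}
If $d\ge4$, there is $p_0>\frac{2(d-1)}{d-3}$ such that
\begin{equation}\label{rh2}
\Big(\fint_{\Delta(x_0,r)}\sup_{\tau\le t\le r}\big(M_te_1(z)\big)^{p_0}\Big)^{1/p_0}\ls H .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B(x_0,4r))$ be a standard cut-off equal to $1$ on $B(x_0,3r)$, and put $\Phi=\cC_\tau e_0(\zeta z)$. If $B$ meets $B(x_0,4r)$, then \eqref{mult} gives
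$$
\rho_B(\zeta z)=\rho_B\big((\zeta-\zeta(y_B))z\big)\ls(r_B/r)\nr z_B .
$$
The other residuals vanish. By \eqref{P2} with $s=0$ and \eqref{hardy},
\begin{equation}\label{loc}
\|\Phi\|_2\ls\sum_{t\le r}\frac tr\,t^{-1/2}r^{d/2}M_{40r}e_0(z)(x_0)\ls r^{(d-1)/2}M_{40r}e_0(z)(x_0).
\end{equation}
By Lemma \ref{cacc} and \eqref{poin}, $M_{40r}e_0(z)(x_0)\ls H/r$.

Let $x\in\Delta(x_0,r)$ and $\tau\le t\le r/100$. We apply \eqref{loc} with $(x,t)$ in place of $(x_0,r)$ to control the radii below $t$ in $\Phi$. Averages with larger radii are controlled by averages at any nearby center. This gives
$$
\int_{\Delta(x,t)}\Phi^2\ls t^{d-1}\big(\cC_te_0(\zeta z)(x)\big)^2\ls\int_{\Delta(x,Kt)\setminus\Delta(x,t)}\Phi^2 .
$$
Filling the hole and iterating, we find $\gamma\in(0,1)$ such that
$$
\int_{\Delta(x,t)}\Phi^2\ls(t/r)^\gamma r^{d-1}(H/r)^2\qquad\text{for }\tau\le t\le r .
$$
Since $M_te_0(z)(x)\ls\inf_{\Delta(x,t)}\Phi$, we deduce from \eqref{poin} that
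$$
M_te_1(z)(x)\ls\min\big\{t\Phi(x),\ (t/r)^{1-\beta}H\big\},\qquad\beta=\tfrac12(d-1-\gamma).
$$
If $d\le3$, then $\beta<1$ and \eqref{rh1} follows. If $d\ge4$, then $\beta>1$, and the minimum is at most $(r\Phi(x))^{1-1/\beta}H^{1/\beta}$. By \eqref{loc}, this gives \eqref{rh2} with
$$
p_0=\frac{2\beta}{\beta-1}=\frac{2(d-1-\gamma)}{d-3-\gamma}.\qedhere
$$
\end{proof}

We take the same $p_0$ for $\fa$ and for the models. This defines the range \eqref{range}.

\begin{lemma}\label{rv}
Let $p$ satisfy \eqref{range}, $u\in H^m(\Omega)$ and $g\in L^p(\pO)$. Suppose that for all $x\in\pO$ and $\tau\le r\le r_0$ we can write $u=u_1+z+P$, where $e_1(P)=0$, $z$ is a solution with zero data in $B(x,100r)$, and
$$
\|\cC_\tau e_1(u_1)\|_2\ls\|g\|_{L^2(\Delta(x,Kr))}.
$$
Then $\|\cC_\tau e_1(u)\|_p\ls\|\cC_\tau e_1(u)\|_2+\|g\|_p$.
\end{lemma}

\begin{proof}
We use Shen's real-variable theorem \cite[Theorem 3.2]{S07} in the following form. Let $2<p<q$. Suppose that on each surface ball $\Delta$ of radius at most $r_0$ we have $0\le\Phi\le\Phi_1+\Phi_2$, with
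$$
\fint_\Delta\Phi_1^2\ls\fint_{K\Delta}g^2,\qquad\Big(\fint_\Delta\Phi_2^q\Big)^{2/q}\ls\fint_{K\Delta}(\Phi^2+g^2).
$$
Then $\|\Phi\|_p\ls\|\Phi\|_2+\|g\|_p$.

Take $\Phi=\cC_\tau e_1(u)$ and $\Delta=\Delta(x,r)$. If $r<\tau$, then $\Phi$ is comparable to a constant on $\Delta$, and we take $\Phi_1=0$, $\Phi_2=\Phi$. Otherwise take $\Phi_1=\cC_\tau e_1(u_1)$ and $\Phi_2=\cC_\tau e_1(z)$. Both $M_{100r}e_1(z)(x)$ and $\sup_\Delta\cC_re_1(z)$ are at most $C\inf_\Delta\Phi_2$, and $\Phi_2\le\Phi+\Phi_1$. So Lemma \ref{rh} verifies the hypothesis, with $q=p_0$ if $d\ge4$ and with any finite $q$ if $d\le3$.

Now let $p=\infty$ and $d\le3$. For $\tau\le t\le100r$ we have
$$
M_te_1(u_1)(x)\ls\inf_{\Delta(x,t)}\Phi_1\ls(r/t)^{(d-1)/2}\|g\|_\infty .
$$
With \eqref{rh1}, this gives for $\tau\le t\le r\le r_0$
$$
M_te_1(u)(x)\le C(t/r)^{\gamma'}\Phi(x)+C(r/t)^{(d-1)/2}\|g\|_\infty .
$$
Take $r=Lt$, with $L$ so large that $CL^{-\gamma'}\le1/2$. The radii $t>r_0/L$ contribute at most $C\|\Phi\|_2$ to $\Phi(x)$. Since $\Phi(x)$ is finite, we can take the supremum over $t$ and absorb the first term.
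\end{proof}

\begin{theorem}\label{Lp}
Let $p$ satisfy \eqref{range}. For $w\in H_0^m(\Omega)$,
\begin{equation}\label{Pp}
\|\cC_\tau e_1(w)\|_p\ls\sum_tt[\rho(w)]_{t,p}.
\end{equation}
If $v$ and $G$ are as in Theorem \ref{known}, then
\begin{equation}\label{Dp}
\|\cC_0(\na^{j-1}v)\|_p\ls\sum_{i<j}\|\na^iG\|_p .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{rv} to $u=w^{\cW_t}$ with $g=t\sum_{B\in\cW_t}\rho_B(w)1_{\Delta_B}$. Take $P=0$ and $u_1=w^{\cS}$, where $\cS$ consists of the balls of $\cW_t$ that meet $B(x,100r)$. These balls satisfy $\Delta_B\subset\Delta(x,Kr)$. So the hypothesis follows from \eqref{P2} and \eqref{split}, which also give $\|\cC_\tau e_1(u)\|_2\ls\|g\|_2$. Since $\|g\|_p\ls t[\rho(w)]_{t,p}$, summation in $t$ proves \eqref{Pp}.

Estimate \eqref{Dp} is essentially known \cite{DK,PV2,S06}, and it follows in the same way. Apply Lemma \ref{rv} to the model, with $g=\kappa_j|\na^{j-1}G|$. Choose a polynomial $P$ of degree at most $j-2$ so that all derivatives of $G-P$ of order at most $j-2$ have mean zero on $\Delta(x,200r)$. If $j=1$, take $P=0$. Let $u_1$ be the solution with data $\zeta(G-P)$, where $\zeta\in C_0^\infty(B(x,200r))$ is a standard cut-off equal to $1$ on $B(x,100r)$. Theorem \ref{known} and Poincar\'e's inequality on $\pO$ verify the hypothesis. Finally, let $\tau\to0$.
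\end{proof}

\section{Boundary layers and proof of Theorem \ref{T4}}\label{s6}

Let $G\in H^m(\Omega)$ and $s\in\{0,1\}$. For each regime $I$, of order $j=j(I)$, let $v_I\in G+H_0^j(\Omega)$ be the solution of $\fa_I$. Thus $v_I$ keeps only the first $j$ boundary conditions. On $\pO$ define
\begin{equation}\label{Psi}
\Psi=\sum_{i=1}^{m-1}\kappa_i|\na^{i-s}G|+\sum_I\kappa_{j(I)}\,\cC_0\big(\na^{j(I)-s}v_I\big)+M_{10^4\tau}\big(e_s(G)+\tau^se_0(G)\big).
\end{equation}

\begin{lemma}\label{layers}
There is $U\in G+H_0^m(\Omega)$ such that, for every $B\in\cW$ and a.e.\ $x\in\Delta_B$,
$$
|e_s(U)|_B\ls\Psi(x),\qquad r_B^s\rho_B(U)\ls\eta(r_B)\Psi(x).
$$
\end{lemma}

\begin{proof}
Let $F\in H^1(\Omega)$. For a.e.\ $x\in\pO$, its averages over $\Omega\cap B(x,r)$ tend to the trace $F(x)$ as $r\to0$. By telescoping and Poincar\'e's inequality,
\begin{equation}\label{tay}
\sup_{r\le t}M_rF(x)\ls|F(x)|+t\sup_{r\le Kt}M_r(\na F)(x).
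\end{equation}
Let $I=(r_-,r_+]$ have order $j$. The derivatives of $v_I$ and $G$ of order less than $j$ have the same traces. Also, $\kappa_ir_+^{l-i}\le\kappa_l$ for $i\le l\le j$. Iterating \eqref{tay} therefore gives
\begin{equation}\label{low}
\kappa_iM_t(\na^{i-s}v_I)\ls\Psi\quad\text{a.e.\ on }\pO,\qquad\text{for }1\le i\le j,\ t\le10^4r_+ .
\end{equation}

For $B\in\cW_\tau$ put $u_B=v_B=G$. If $r_B\in I$, put $v_B=v_I$, and let $u_B$ be its approximation given by Theorem \ref{app}(ii). Then $U=\sum\theta_Bu_B$ belongs to $G+H_0^m(\Omega)$.

Fix $B$ and $x\in\Delta_B$, and write $r=r_B$. By Theorem \ref{app}(ii), \eqref{low} and \eqref{Psi}, every $B'$ that meets $B$ satisfies
$$
|e_s(u_{B'})|_{B'}\ls\Psi(x),\qquad\omega(r)|u_{B'}-v_{B'}|_{5B'}+\rho_{5B'}(u_{B'})\ls r^{-s}\eta(r)\Psi(x).
$$
For $B'\in\cW_\tau$ we used that $\eta(r)\gtrsim1$. In view of Lemma \ref{glue}, it remains to show that
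\begin{equation}\label{match}
r^s\omega(r)|v_B-v_{B'}|_{2B'}\ls\eta(r)\Psi(x).
\end{equation}

The left side vanishes unless a point of $\Sigma$ lies between $r_B$ and $r_{B'}$, and in that case $\eta(r)\gtrsim1$. Let $j$ be the order of the regime that contains the larger of the two radii. The other ball lies in $\cW_\tau$ or belongs to a regime of order at least $j$. Hence $v_B-v_{B'}\in H_0^j(\Omega)$, and $\omega(r)\ls\kappa_jr^{-j}$. By Poincar\'e's inequality on $B(x,3000r)$, the left side of \eqref{match} is at most
$$
C\kappa_jM_{3000r}\big(\na^{j-s}(v_B-v_{B'})\big)(x).
$$
This is bounded by $C\Psi(x)$, by \eqref{low} and the last term of \eqref{Psi}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $U$ be given by Lemma \ref{layers}, and put $w=u-U\in H_0^m(\Omega)$. Since $u$ is a solution, $\rho(w)=\rho(U)$. The sets $\Delta_B$ have bounded overlap within a layer, so
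$$
t^s[\rho(w)]_{t,p}\ls\eta(t)\|\Psi\|_p .
$$
By \eqref{eta} and Theorems \ref{L2} and \ref{Lp}, $\|\cC_\tau e_s(w)\|_p\ls\|\Psi\|_p$. Lemma \ref{max}, applied to the family $(|e_s(U)|_B)$, gives the same bound for $U$. Thus
\begin{equation}\label{final}
\|\cC_\tau e_s(u)\|_p\ls\|\Psi\|_p .
\end{equation}
Up to this point we have used only that $G\in H^m(\Omega)$. For $G\in C^m$ we estimate the middle term of $\Psi$ by \eqref{Dp} if $s=1$, and by Theorem \ref{known} and Lemma \ref{max} if $s=0$. Since the $\kappa_i$ are nonincreasing, $\|\Psi\|_p$ is bounded by the right side of \eqref{main}.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{s7}

Take $m=2$, $\ell_1=\kappa$ and $A_2=\mathrm{Id}$. Let $A_1$ be the symmetric tensor defined by
$$
A_1\xi\cdot\xi=A\xi\cdot\xi+\frac{\nu_1}2\big((\operatorname{tr}\xi)^2-\operatorname{tr}(\xi^2)\big),\qquad\xi\in\R^{d\times d}.
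$$
The added term is a null Lagrangian, so the operator is still $\mathcal L_\va$. By \eqref{A}, $A_1\ge\frac{\nu_1}2\mathrm{Id}$. Hence \eqref{coer} and condition (b) hold. We write $u=u_\va$.

We will use the interior estimates of Niu and Shen \cite[Theorems 1.3 and 2.1]{NS}. If $\mathcal L_\va(u)=F$ in a ball $2D\subset\Omega$, where $D=B(y,r)$, and if $q>d$, then
\begin{equation}\label{int}
|\na u(y)|\ls|\na u|_D+r\Big(\fint_D|F|^q\Big)^{1/q},\qquad\text{and}\qquad r|\na u|_D\ls|u|_{2D}\ \text{ if }F=0 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $y\in\Omega$ and $D=B(y,r)$ with $r=\delta(y)/4$. By \eqref{int},
$$
\sup_D|\na u|\ls|\na u|_{2D},\qquad|u(y)|\le|u|_D+r\sup_D|\na u|\ls|u|_{4D}.
$$
Thus $N(u)+\kappa N(\na u)\ls\cC_0e_1(u)$. Let $\tau\to0$ in \eqref{main} with $s=1$. Since $G\in C^2$, we obtain \eqref{D}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
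With $D$ as above, let $D'=B(y,\frac12\min(r,\kappa))$. Interior estimates for the equation $\Delta^2u=\kappa^{-2}\operatorname{div}(A(x/\va)\na u)$ give
$$
\kappa|\na^2u(y)|\ls\kappa|\na^2u|_{D'}+\sup_D|\na u| .
$$
If $r\le\kappa$, the first term on the right is at most $C|e_0(u)|_D$. If $r>\kappa$, it is at most $C\sup_D|\na u|$, by Lemma \ref{cacc} for $u-u(y)$. Hence $N(\na u)+\kappa N(\na^2u)\ls\cC_0e_0(u)$.

Let $G'\in G+H_0^2(\Omega)$ be biharmonic. Apply \eqref{final} with $G'$ in place of $G$, and with $s=0$, $p=2$ and $\tau\le\kappa$. This changes neither the $v_I$ nor the first term of $\Psi$. By \eqref{tay},
$$
M_{10^4\tau}e_0(G')\ls|\na G|+\kappa\,\cC_0(\na^2G')\qquad\text{a.e.\ on }\pO .
$$
Theorem \ref{known} for $G'$ and for the $v_I$ now bounds $\|\Psi\|_2$ by the right side of \eqref{Rg}. Let $\tau\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $X$ be the expression in braces in \eqref{Lip}. Take $\tau=\kappa$, so that every regime has order one. In a $C^{1,\alpha}$ domain the models satisfy global and local boundary Lipschitz estimates. This is Schauder theory for constant coefficients, and \cite{AL} for the periodic model (see also \cite{Sbook}). That is, $\|\na v_I\|_{L^\infty(\Omega)}\ls X$, and
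\begin{equation}\label{mlip}
t^{-1}M_{2t}V(x)\ls r^{-1}M_{2r}V(x)\qquad(t\le r)
\end{equation}
whenever $x\in\pO$ and $V$ is a model solution with zero data in $B(x,2r)$.

Thus $\Psi\ls X$ for $s=0$. Let $U$ be given by Lemma \ref{layers}, and put $w=u-U$ and $c=\rho(w)$. By Poincar\'e's and H\"older's inequalities, $c_B\ls(\eta(r_B)+r_B^{1-d/q})X$. Hence, for $x\in\pO$,
\begin{equation}\label{csum}
\sum_rM_rc(x)\ls\sum_r\sum_{t\le r}(t/r)^{1/2}[c]_{t,\infty}\ls X .
\end{equation}

We repeat Step 1 of the proof of Theorem \ref{L2} at the single point $x$. Let $b_t=M_te_0(w)(x)$. Let $t\in\DD$ lie in a regime $I$, and let $W$ and $f$ be as in Lemma \ref{comp}. Partition $\cW$ into families $\cS_r$, $r\in\DD$, $r\ge t$, where $B\in\cS_r$ if $r$ is the least such scale for which $B$ meets $B(x,8r)$. Using the model $\fa_I$, write $W=\sum_rW^{\cS_r}$.

For $r>t$ the function $W^{\cS_r}$ is a model solution in $B(x,4r)\cap\Omega$. So \eqref{mlip} applies to it, and for $r=t$ that inequality is trivial. By \eqref{M2}, \eqref{split} and \eqref{comp1},
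\begin{align*}
t^{-1}M_{2t}W^{\cS_r}(x)&\ls r^{-(d-1)/2}\sum_{t'\le r}\frac{t'}r[f1_{\cS_r}]_{t'}
\ls\sum_{t'\le r}\Big(\frac{t'}r\Big)^{1/2}M_{9r}(f1_{\cW_{t'}})(x)\\
&\ls\eta(r)b_{Kr}+M_{Kr}c(x).
\end{align*}
Sum over $r\ge t$ and use \eqref{comp2} and \eqref{csum}. This gives $b_t\ls X+\sum_{r>t}\eta(r)b_r$. As before, the same inequality holds for $t=\tau$ and for $t>1$. By Lemma \ref{gron}, $b_t\ls X$. Adding the bound for $U$ from Lemma \ref{layers}, we obtain
\begin{equation}\label{large}
M_te_0(u)(x)\ls X\qquad\text{for all }x\in\pO,\ t\ge\kappa .
\end{equation}

Let $y\in\Omega$, and let $x$ be a nearest boundary point. If $\delta(y)\ge\kappa$, then \eqref{int} and \eqref{large} give $|\na u(y)|\ls X$.

If $\delta(y)<\kappa$, put $z(\xi)=\kappa^{-1}(u-G)(x+\kappa\xi)$. In the part of $B(0,4)$ that lies in the dilated domain, $z$ has zero data and satisfies
$$
\Delta^2z-\operatorname{div}(\widetilde A\na z)=\operatorname{div}\operatorname{div}F_2+\operatorname{div}F_1+F_0,
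$$
where $|\widetilde A|\ls1$ and $\sum_i\|F_i\|_{L^q}\ls X$. By \eqref{large} and Poincar\'e's inequality, $\|z\|_{H^2}\ls X$ there. The dilated boundaries are uniformly $C^{1,\alpha}$. We apply the $W^{2,q}$ estimate for $\Delta^2$ with bounded lower-order coefficients in $C^1$ domains \cite{DoK}, localized by cut-offs in the usual way. It gives $\|z\|_{W^{2,q}}\ls X$ in $B(0,2)$. Since $q>d$, Sobolev's inequality yields $|\na u(y)|\ls X$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 423--481.

\bibitem{AL} M.~Avellaneda and F.~Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{BLP} A.~Bensoussan, J.-L. Lions, and G.~Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

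\bibitem{DK} B.~Dahlberg and C.~Kenig, \emph{$L^p$ estimates for the three-dimensional systems of elastostatics on Lipschitz domains}, Lecture Notes in Pure and Appl. Math. \textbf{122}, Dekker, 1990, 621--634.

\bibitem{DKV1} B.~Dahlberg, C.~Kenig, and G.~Verchota, \emph{The Dirichlet problem for the biharmonic equation in a Lipschitz domain}, Ann. Inst. Fourier \textbf{36} (1986), 109--135.

\bibitem{DKV2} B.~Dahlberg, C.~Kenig, and G.~Verchota, \emph{Boundary value problems for the systems of elastostatics in Lipschitz domains}, Duke Math. J. \textbf{57} (1988), 795--818.

\bibitem{DoK} H.~Dong and D.~Kim, \emph{Higher order elliptic and parabolic systems with variably partially BMO coefficients in regular and irregular domains}, J. Funct. Anal. \textbf{261} (2011), 3279--3327.

\bibitem{FM} G.~A. Francfort and S.~M\"uller, \emph{Combined effects of homogenization and singular perturbations in elasticity}, J. Reine Angew. Math. \textbf{454} (1994), 1--35.

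\bibitem{Gao} W.~Gao, \emph{Layer potentials and boundary value problems for elliptic systems in Lipschitz domains}, J. Funct. Anal. \textbf{95} (1991), 377--399.

\bibitem{KS} C.~Kenig and Z.~Shen, \emph{Layer potential methods for elliptic homogenization problems}, Comm. Pure Appl. Math. \textbf{64} (2011), 1--44.

\bibitem{NS} W.~Niu and Z.~Shen, \emph{Combined effects of homogenization and singular perturbations: quantitative estimates}, arXiv:2005.12776.

\bibitem{NX} W.~Niu and Y.~Xu, \emph{Uniform boundary estimates in homogenization of higher order elliptic systems}, arXiv:1709.04097.

\bibitem{PV1} J.~Pipher and G.~Verchota, \emph{Dilation invariant estimates and the boundary G{\aa}rding inequality for higher order elliptic operators}, Ann. of Math. (2) \textbf{142} (1995), 1--38.

\bibitem{PV2} J.~Pipher and G.~Verchota, \emph{Maximum principles for the polyharmonic equation on Lipschitz domains}, Potential Anal. \textbf{4} (1995), 615--636.

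\bibitem{Sav} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{S06} Z.~Shen, \emph{Necessary and sufficient conditions for the solvability of the $L^p$ Dirichlet problem on Lipschitz domains}, Math. Ann. \textbf{336} (2006), 697--725.

\bibitem{S07} Z.~Shen, \emph{The $L^p$ boundary value problems on Lipschitz domains}, Adv. Math. \textbf{216} (2007), 212--254.

\bibitem{S17} Z.~Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE \textbf{10} (2017), 653--694.

\bibitem{Sbook} Z.~Shen, \emph{Periodic homogenization of elliptic systems}, Birkh\"auser, 2018.

\bibitem{SZ} Z.~Shen and J.~Zhuge, \emph{Large-scale harmonic measures and nontangential maximal functions in periodic homogenization}, arXiv:2603.21902.

\bibitem{V} G.~Verchota, \emph{Potentials for the Dirichlet problem in Lipschitz domains}, Potential theory---ICPT 94, de Gruyter, 1996, 167--187.

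\bibitem{VL} M.~I. Vishik and L.~A. Lyusternik, \emph{Regular degeneration and boundary layer for linear differential equations with small parameter}, Uspekhi Mat. Nauk \textbf{12} (1957), no.~5, 3--122.

\end{thebibliography}

\end{document}
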